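\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}

\newcommand{\field}{\mathbb{F}_2}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\ind}{\mathsf{Q}}
\newcommand{\kam}{\mathsf{C}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\euler}{\mathfrak{e}}
\newcommand{\mil}{\mathfrak{q}}
\newcommand{\Tr}{\mathrm{Tr}}

\title[On the hit problem and Singer's transfer]
{On the growth of the hit problem and the kernel of Singer's transfer}
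\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest number of generators needed in a single degree by
$\field[x_1,\ldots,x_s]$, as a module over the Steenrod algebra, is shown to be
$\kappa^{s+o(s)}$ times the bound conjectured by Kameko, for a constant
$4/3<\kappa\leq 100$. A product formula for the indecomposables is proved for
degrees whose binary expansion has a long gap. Combined with Sum's example in
rank five, this shows that Singer's conjecture on the algebraic transfer fails
in every rank greater than four.
\end{abstract}

\maketitle

\section{Introduction}

Let $P_s=\field[x_1,\ldots,x_s]$ be the mod $2$ cohomology of an elementary
abelian $2$-group $V_s$ of rank $s$, and let $\cala$ be the mod $2$ Steenrod
algebra. Peterson's hit problem asks for the space of indecomposables
$\ind P_s:=\field\otimes_\cala P_s$. Its dual is the subspace of $H_*(BV_s)$
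annihilated by the Steenrod operations of positive degree; write $K(V_s)^n$ for
the part of this subspace which lies in $H_{n-s}(BV_s)$. One reason for the
interest of the problem in homotopy theory is Singer's transfer \cite{singer},
\[
 \Tr_s:\big(K(V_s)^n\big)_{GL_s}\longrightarrow
 \mathrm{Ext}_\cala^{s,n}(\field,\field).
\]
The hit problem has been solved only for $s\leq 4$ \cite{kameko,sum_hit}; see
\cite{walker_wood} for an account of the subject. Work in arbitrary rank has
been guided by two conjectures.

The first concerns the number
\[
 \delta(s):=\sup_d\,\dim(\ind P_s)^d,
\]
which is finite by a theorem of Carlisle and Wood \cite{carlisle_wood}. Kameko
\cite{kameko} conjectured that it is at most $[s]!:=\prod_{i=1}^s(2^i-1)$, the
number of complete flags in $V_s$. Crabb and Hubbuck \cite{crabb_hubbuck} and
Repka and Selick \cite{repka_selick} showed that $\delta(s)\geq[s]!$, and Nam
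\cite{nam} showed that the dimension is exactly $[s]!$ in generic degrees.
However, Sum \cite{sum_kameko} disproved the conjecture for every $s\geq5$. This
left open the problem of finding the true size of $\delta(s)$; no upper bound of
the correct order appears to have been known.

The second is Singer's conjecture that $\Tr_s$ is injective. It holds for
$s\leq3$ \cite{singer,boardman} and, according to Ph\'uc
\cite{phuc_second}, for $s=4$. By extensive calculations, Sum
\cite{sum_singer,sum_application} found that $\Tr_5$ has non-zero kernel for
$n=113$; Ph\'uc \cite{phuc_six,phuc_second} has given further counterexamples,
including one in rank six. These examples are isolated, and leave open the
question of the ranks in which the conjecture holds.

Both questions are treated here by a method which works in all ranks at once.
The first result gives the corrected form of Kameko's conjecture, up to the
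value of a constant.

\begin{THM}\label{THM:growth}
There is a real number $\kappa$, with $4/3<\kappa\leq100$, such that
\[
 \delta(s)\leq\kappa^s\,[s]!\quad\text{for all }s\in\nat,
 \qquad\text{and}\qquad
 \lim_{s\to\infty}\Big(\frac{\delta(s)}{[s]!}\Big)^{1/s}=\kappa .
\]
In particular, $\log_2\delta(s)=\frac{s(s+1)}{2}+s\log_2\kappa+o(s)$.
\end{THM}

The second is a structural result. Here $K(V)^n\subset H_{n-\dim V}(BV)$ is
defined as above for any finite-dimensional $\field$-vector space $V$.

\begin{THM}\label{THM:product}
For $V$ of dimension $s$ and $n\in\nat$, there exists $a_0$ such that, for all
$a\geq a_0$ and all $w\geq1$, the Pontryagin product induces an isomorphism of
$GL(V)$-modules
\[
 \bigoplus_{U\subset V}K(V/U)^{n}\otimes K(U)^{2^aw}
 \stackrel{\cong}{\longrightarrow}K(V)^{n+2^aw},
\]
where the sum is over all subspaces $U$ of $V$.
\end{THM}

The case $n=0$ reduces to the eventual bijectivity of Kameko's morphism
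\cite{kameko}, and the case $n=1$ gives the inductive dimension formula of
\cite{nam,sum_hit}; in these cases an explicit value of $a_0$ is known. Products
of annihilated classes supported on subspaces were already the source of the
lower bounds in \cite{crabb_hubbuck,repka_selick}. The main point of Theorem
\ref{THM:product} is that, for any $n$, there are no other classes. This is what
allows passage to $GL(V)$-coinvariants, giving the third result, in which $F_i$
denotes the Fibonacci numbers, with $F_1=F_2=1$.

\begin{THM}\label{THM:transfer}
Suppose that $\Tr_k$ is not injective. Then, for every $s>k$, the kernel of
$\Tr_s$ is infinite-dimensional and has a homogeneous component of dimension at
least $F_{s-k+1}/s$.

Hence, by Sum's example for $k=5$, Singer's conjecture is false in every rank
$s\geq5$.
\end{THM}

Only the last assertion depends upon the calculations of
\cite{sum_singer,sum_application}; for $s\geq6$, the independent example of
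\cite{phuc_six} can be used instead. The exact value of $\kappa$ is not
determined here, and odd primes are not considered.

The method is adapted from Powell's work on the derived functors of
destabilization \cite{powell}, from which two ideas are taken. In that paper,
the Singer functor $R_s$ is analysed by a short exact sequence whose subobject
is given by multiplying by an Euler class and whose quotient has rank $s-1$; the
resulting induction is closed by a connectivity estimate, in place of a
calculation. Secondly, differentials which are not linear over the Dickson
algebra are shown to become linear over a Frobenius twist of it, so that the
homology can be studied by Noetherian methods. Both ideas are applied below to
the functor $\ind$, with $P_s$ replacing the Dickson algebra.

\bigskip
{\bf Outline of the proof:}
It is necessary to consider, along with $P_s$, all the ideals generated by
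products of linear forms. Multiplying the generator by one more linear form
gives a short exact sequence whose quotient is a suspension of an ideal of the
same kind in rank $s-1$.

This is combined with the functor $\Delta$ which forms the coinvariants of the
Milnor primitives and halves degrees. It does not change the indecomposables
and, since the Milnor primitives are linear over squares, it preserves finitely
generated $P_s$-modules. Up to at most $3(2^s-1)$ terms of rank $s-1$, applying
$\Delta$ to one of the above ideals gives a quotient of another. Iterating
expresses the dimension of the indecomposables as at most a sum of contributions
of lower rank, one for each halving of the degree. The number of halvings is
unbounded, but an estimate on binary digits shows that the sum is dominated by
two geometric series. This gives the upper bound of Theorem \ref{THM:growth}.

For Theorem \ref{THM:product}, the module $\Delta^bP_s$ is filtered by
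suspensions of ideals in the cohomology of subspaces of $V_s$. The terms with
the smallest suspension are determined by inverting Euler classes, and account
for the products in the statement. The upper bound shows that the other terms
have no indecomposables in the degrees considered. The lower bound of Theorem
\ref{THM:growth} and Theorem \ref{THM:transfer} then follow.

\bigskip
{\bf Organization of the paper:}
Section \ref{sect:prelim} fixes notation and Section \ref{sect:descent}
introduces $\Delta$. The upper bound is established in Section
\ref{sect:upper}. Section \ref{sect:height} sets up the filtrations which are
used in Section \ref{sect:product} to prove Theorem \ref{THM:product}. Theorems
\ref{THM:growth} and \ref{THM:transfer} are deduced in Section
\ref{sect:applications}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Modules over polynomial algebras}

Throughout, $V$ is an $\field$-vector space of dimension $s$ and
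$P(V):=H^*(BV)$ is the symmetric algebra on $V^*$. Set
\[
 \Pt(V):=\Sigma^{s}P(V),\qquad
 \euler_V:=\prod_{\ell\in V^*\setminus0}\ell .
\]
The functor $\ind:=\field\otimes_\cala-$ is right exact, and $K(V)^n$ is the
dual of $\ind\Pt(V)^n$. For a subspace $U\subset V$, the algebra $P(V/U)$ is a
subalgebra of $P(V)$, and $I_U$ denotes the kernel of the restriction
$P(V)\twoheadrightarrow P(U)$. A choice of complement to $U$ gives an
isomorphism $\Pt(V)\cong\Pt(U)\otimes\Pt(V/U)$.

\begin{nota}
Write $\cat(V)$ for the abelian category of finitely generated $P(V)$-modules,
graded by $\zed[1/2]$, which are equipped with an $\cala$-action satisfying the
Cartan formula. No instability condition is imposed. For $U\subset V$, objects
of $\cat(U)$ are considered as objects of $\cat(V)$ by restriction.
\end{nota}

\subsection{Euler class sequences}

A \emph{multiplicity} on $V$ is a function $m:V^*\setminus0\to\nat$. It defines
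the subobject
\[
 \Pt(V)[m]:=\Big(\prod_\ell\ell^{m(\ell)}\Big)\Pt(V)\subset\Pt(V).
\]
Integers are identified with constant functions, so that
$\Pt(V)[N]=\euler_V^N\Pt(V)$. The following plays the role of the fundamental
short exact sequence of \cite{powell}.

\begin{lemma}\label{lem:euler}
Let $m\leq m''$ be multiplicities on $V$, with $m''\leq L$. Then
$\Pt(V)[m]/\Pt(V)[m'']$ has a filtration of length
$\sum_\ell(m''(\ell)-m(\ell))$, with quotients of the form
$\Sigma^c\Pt(H)[\overline m]$, where $H\subset V$ is a hyperplane,
$1\leq c\leq L$ and $\overline m\leq2L$.
\end{lemma}

\begin{proof}
One reduces to the case where $m''$ is obtained by adding one to a single value
$m(\ell)$. The quotient is then free of rank one over $P(H)$, where
$H=\ker\ell$. The total Steenrod square satisfies
$Sq(\ell^j)=\ell^j(1+\ell)^j$, which is congruent to $\ell^j$ modulo
$\ell^{j+1}$. Hence the quotient is $\Sigma^{m(\ell)+1}\Pt(H)[\overline m]$,
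where the value of $\overline m$ on a non-zero form is the sum of the values of
$m$ on its two extensions to $V$.
\end{proof}

The following theorem of Serre \cite{serre} will be required: a non-zero
homogeneous ideal of $P(V)$ which is stable under $\cala$ contains a product of
non-zero linear forms. Thus every non-zero subobject of $\Pt(V)$ contains
$\Pt(V)[N]$ for some $N$.

\subsection{Kameko's morphism}

Choose a basis $x_1,\ldots,x_s$ of $V^*$, with partial derivatives
$\partial_j$. The Milnor primitive $\mil_i\in\cala$, for $i\geq0$, acts on
$P(V)$ as the derivation $\sum_jx_j^{2^{i+1}}\partial_j$.

Kameko's morphism $\kam:P(V)\to P(V)$ sends $x_1\cdots x_sf^2$ to $f$ and kills
the monomials with an even exponent. Equivalently,
$\kam(f)^2=\partial_1\cdots\partial_sf$, so that $\kam$ is independent of the
basis. It is surjective and has the following standard properties
\cite{kameko}:
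\begin{equation}\label{eqn:kameko}
 \kam(g^2f)=g\,\kam(f),\qquad \kam Sq^{2i}=Sq^i\kam,\qquad
 \kam Sq^{2i+1}=0,\qquad\kam\mil_i=0 .
\end{equation}
As an endomorphism of $\Pt(V)$, it halves degrees. Its dual is an injection
\[
 \theta:K(V)^n\hookrightarrow K(V)^{2n}.
\]

The next lemma uses the determinant of the Milnor primitives, a device familiar
from the work of Adams and Wilkerson \cite{adams_wilkerson}.

\begin{lemma}\label{lem:moore}
For $T\in\nat$, one has
$\euler_V^{2^{T+1}}\ker\kam\subset\sum_{i\geq T}\mil_iP(V)$.
\end{lemma}

\begin{proof}
The kernel of $\kam$ is $\sum_j\partial_jP(V)$. The matrix
$(x_j^{2^{i+1}})$, where $T\leq i<T+s$, has determinant $\euler_V^{2^{T+1}}$ and
its cofactors are squares. By Cramer's rule, there are polynomials $a_{ij}$ such
that
$\euler_V^{2^{T+1}}\partial_jf=\sum_ia_{ij}^2\mil_if=\sum_i\mil_i(a_{ij}^2f)$.
\end{proof}

\section{Frobenius descent}\label{sect:descent}

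\subsection{The functor $\Delta$}

The Milnor primitives generate a normal sub Hopf algebra of $\cala$. The
quotient is isomorphic to $\cala$, by a morphism which sends $Sq^{2i}$ to $Sq^i$
and $Sq^{2i+1}$ to zero (see \cite[Chapter 15]{margolis}). Moreover, the
$\mil_i$ act linearly over squares on any object of $\cat(V)$. This justifies
the following definition.

\begin{definition}
For $M\in\cat(V)$, let $\Delta M\in\cat(V)$ be the quotient $M/\sum_i\mil_iM$,
with degrees divided by two and with the actions
$f\cdot[x]:=[f^2x]$ and $Sq^i[x]:=[Sq^{2i}x]$.
\end{definition}

The functor $\Delta$ is right exact, commutes with restriction from subspaces
and satisfies
\begin{equation}\label{eqn:delta}
 \Delta\Sigma^c=\Sigma^{c/2}\Delta,\qquad \ind(\Delta M)^{n/2}\cong\ind(M)^n .
\end{equation}
By (\ref{eqn:kameko}), $\kam$ induces a surjection
$\Delta\Pt(V)\twoheadrightarrow\Pt(V)$ in $\cat(V)$.

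\subsection{The descent sequence}

\begin{proposition}\label{prop:descent}
For a multiplicity $m$ on $V$ and $m':=\lceil m/2\rceil$, there is an exact
sequence in $\cat(V)$:
\[
 \Pt(V)[m'+1]\longrightarrow\Delta\Pt(V)[m]\longrightarrow
 \Delta\big(\Pt(V)[m]\,/\,\Pt(V)[2m'+2]\big)\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Put $g:=\prod_\ell\ell^{m'(\ell)}$. Then $\kam$ maps
$\Pt(V)[2m'+2]=g^2\euler_V^2\Pt(V)$ onto $g\euler_V\Pt(V)=\Pt(V)[m'+1]$, with
kernel $g^2\euler_V^2\ker\kam$. By Lemma \ref{lem:moore}, this kernel lies in
$\sum_i\mil_i(g^2\Pt(V))$, hence in $\sum_i\mil_i\Pt(V)[m]$. It follows that
$\Delta\Pt(V)[2m'+2]\to\Delta\Pt(V)[m]$ factors across the surjection onto
$\Pt(V)[m'+1]$. Now use the right exactness of $\Delta$.
\end{proof}

\subsection{Inverting the Euler class}

The following is an elementary counterpart of the fact that the localized Singer
construction does not change $\mathrm{Tor}$ over $\cala$ \cite{agm}. For
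$U\subset V$ with a chosen complement and $N\in\cat(V/U)$, the tensor product
$\Pt(U)\otimes N$ is an object of $\cat(V)$.

\begin{proposition}\label{prop:generic}
For $b\in\nat$, the map $f\otimes x\mapsto\kam^b(f)\otimes[x]$ induces a
surjection
\[
 \Delta^b\big(\Pt(U)\otimes N\big)\twoheadrightarrow\Pt(U)\otimes\Delta^bN
\]
in $\cat(V)$. If $N$ is finite-dimensional, the kernel is annihilated by a power
of $\euler_U$.
\end{proposition}

\begin{proof}
Since $\Delta$ is right exact and preserves the property of being annihilated by
a power of $\euler_U$, it suffices to treat $b=1$. The map is a well-defined
morphism by (\ref{eqn:kameko}) and the Cartan formula. In
$\Delta(\Pt(U)\otimes N)$, the classes of $f\otimes\mil_ix$ and
$\mil_if\otimes x$ are equal, so the kernel is the image of
$\ker\kam\otimes N$.

If $N$ is finite-dimensional, choose $T$ so that $\mil_iN=0$ for $i\geq T$. Then
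$\mil_if\otimes x=\mil_i(f\otimes x)$ for $i\geq T$, and Lemma \ref{lem:moore}
shows that $\euler_U^{2^T}$ annihilates the kernel.
\end{proof}

\section{The upper bound}\label{sect:upper}

\subsection{Binary digits}

\begin{nota}
For $n,t\in\nat$, write $\alpha(n)$ for the number of ones in the binary
expansion of $n$ and $\nu(n)$ for its $2$-adic valuation. Set
\[
 \beta_t(n):=\alpha\big(\lfloor n/2^t\rfloor\big),\qquad
 \gamma_t(n):=t-\beta_t(n).
\]
\end{nota}

\begin{lemma}\label{lem:digits}
For $u\in\nat$ and integers $1\leq c\leq\min(N,2^{u+1})$,
\[
 \gamma_{u+2}(N-c)\leq\gamma_u(N)+\min\big(4,\ 5+u-\nu(N)\big).
\]
\end{lemma}

\begin{proof}
Put $q:=\lfloor N/2^{u+2}\rfloor$; then $\lfloor(N-c)/2^{u+2}\rfloor$ is $q$ or
$q-1$. If $\nu(N)\geq u+2$, it is $q-1$, and
\[
 \beta_{u+2}(N-c)=\alpha(q)-1+\nu(q)=\beta_u(N)+\nu(N)-u-3,
\]
which gives the result.

Otherwise the minimum is $4$ and one must show that
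$\beta_{u+2}(N-c)\geq\beta_u(N)-2$. If the digit of $N$ in position $u+1$ is
one, then $\beta_{u+2}(N-c)=\alpha(q)\geq\beta_u(N)-2$. If this digit is zero,
then $\beta_{u+2}(N-c)\geq\alpha(q)-1\geq\beta_u(N)-2$.
\end{proof}

\subsection{The estimate}

Put $\lambda:=6/5$.

\begin{theorem}\label{thm:bound}
Let $t\geq2$ and let $m\leq2^t+2$ be a multiplicity on $V$. Then, for all
$n\in\nat$,
\[
 \dim\ind\big(\Pt(V)[m]\big)^n\leq100^s\,[s]!\;\lambda^{\gamma_t(n)} .
\]
\end{theorem}

\begin{proof}
The proof is by induction on $s$. For $s=0$, the left hand side vanishes unless
$n=0$, when it is $1\leq\lambda^t$. Suppose that $s>0$; one may then assume that
$n>0$.

Define multiplicities by $m_0:=m$ and $m_{j+1}:=\lceil m_j/2\rceil+1$, and put
$t_j:=\max(t-j,2)$. By induction on $j$, one has $m_j\leq2^{t_j}+2$, so that
\[
 2m_{j+1}\leq2^{t_j}+4\leq2^{t_j+1},\qquad 2m_{j+1}-m_j\leq3 .
\]
Write $n_j:=n/2^j$. Proposition \ref{prop:descent} and (\ref{eqn:delta}) give
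\[
 \dim\ind\big(\Pt(V)[m_j]\big)^{n_j}\leq
 \dim\ind\big(\Pt(V)[m_{j+1}]\big)^{n_{j+1}}
 +\dim\ind\big(\Pt(V)[m_j]/\Pt(V)[2m_{j+1}]\big)^{n_j}.
\]
For $j=\nu(n)$, the first term on the right vanishes, since $n_{j+1}$ is not an
integer. By Lemma \ref{lem:euler}, the second is at most a sum of $3(2^s-1)$
terms $\dim\ind(\Pt(H)[\overline m])^{n_j-c}$, in which
$1\leq c\leq2^{t_j+1}$ and $\overline m\leq2^{t_j+2}$. Terms with $c>n_j$
vanish. To the others, apply the inductive hypothesis with $t_j+2$ in place of
$t$, followed by Lemma \ref{lem:digits}. This gives
\begin{equation}\label{eqn:sum}
 \dim\ind\big(\Pt(V)[m]\big)^n\leq
 3\cdot100^{s-1}\,[s]!\;\lambda^{\gamma_t(n)}
 \sum_{j=0}^{\nu(n)}\lambda^{\epsilon_j},
\end{equation}
where
$\epsilon_j:=\gamma_{t_j}(n_j)-\gamma_t(n)+\min(4,\,5+t_j-\nu(n_j))$.

If $j\leq t-2$, then $t_j=t-j$ and $\beta_{t_j}(n_j)=\beta_t(n)$. Hence
$\epsilon_j\leq4-j$, and these values of $j$ contribute at most
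$\lambda^4/(1-\lambda^{-1})=6\lambda^4$ to the sum.

If $j>t-2$, then $t_j=2$. Put $i:=\nu(n_j)=\nu(n)-j$. At most $\max(2-i,0)$ of
the last two digits of $n_j$ are ones, so that
\[
 \beta_2(n_j)\geq\alpha(n)-\max(2-i,0)\geq\beta_t(n)-\max(2-i,0).
\]
As $t\geq2$, it follows that $\epsilon_j\leq\max(2-i,0)+\min(4,7-i)$. This bound
is $6,5,4$ for $i=0,1,2$ respectively, and is $7-i$ for $i\geq3$. Hence these
values of $j$ contribute at most $\lambda^6+\lambda^5+\lambda^4+6\lambda^4$.

The sum in (\ref{eqn:sum}) is therefore at most
$\lambda^4(\lambda^2+\lambda+13)<33$, which completes the inductive step.
\end{proof}

The following vanishing result takes the place of the connectivity estimate of
\cite{powell}.

\begin{corollary}\label{cor:vanishing}
For a multiplicity $m$ on $V$ and an integer $c\geq1$, there exists $a$ such
that $\ind(\Sigma^c\Pt(V)[m])^n=0$ whenever $2^a$ divides $n$.
\end{corollary}

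\begin{proof}
Choose $t\geq2$ so that $m\leq2^t$ and $c\leq2^t$. If $n>0$ is divisible by
$2^a$, the digits of $n-c$ in positions $t,\ldots,a-1$ are ones, so that
$\gamma_t(n-c)\leq2t-a$. For large $a$, the bound of Theorem \ref{thm:bound} is
less than one. The case $n\leq0$ is trivial.
\end{proof}

\section{Height}\label{sect:height}

\subsection{Pure objects}

\begin{definition}
An object of $\cat(V)$ is \emph{pure of type $(U,c)$}, for $U\subset V$ and
$c\in\zed[1/2]$, if it is isomorphic to a non-zero subobject of
$\Sigma^c\Pt(U)$. An object has \emph{height $\geq c$} if it has a finite
filtration whose quotients are pure of types $(U,c')$, for varying $U$ and
$c'\geq c$.
\end{definition}

\begin{lemma}\label{lem:pure}
Let $J$ be pure of type $(U,c)$.
\begin{enumerate}
\item The pair $(U,c)$ is determined by $J$.
\item The quotient of $J$ by a non-zero subobject has a finite filtration whose
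quotients are pure of types $(U',c')$, with $U'\subsetneq U$ and $c'\geq c+1$.
\end{enumerate}
Consequently, the objects of height $\geq c$ are closed under subobjects,
quotients and extensions.
\end{lemma}

\begin{proof}
The annihilator of $J$ is $I_U$, which determines $U$. An isomorphism between
subobjects of $\Sigma^c\Pt(U)$ and $\Sigma^{c'}\Pt(U)$, sending a non-zero
homogeneous polynomial $f$ to $f'$, is multiplication by $f'/f$. It is
$\cala$-linear, so $f\,Sq(f')=f'\,Sq(f)$. The terms of highest degree are
$ff'^2$ and $f'f^2$; hence $f$ and $f'$ have the same degree and $c=c'$.

The second statement is proved by induction on $\dim U$, the case $U=0$ being
trivial. By Serre's theorem, the quotient is a subquotient of
$\Sigma^c(\Pt(U)/\Pt(U)[N])$ for some $N$. By Lemma \ref{lem:euler}, it is
filtered by subquotients of modules $\Sigma^{c'}\Pt(H)$, with $H$ a hyperplane
of $U$ and $c'\geq c+1$. Each of these is zero, is pure, or is covered by the
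inductive hypothesis.
\end{proof}

\begin{definition}
For $M$ of height $\geq0$ and $U\subset V$, let $\mu_U(M)$ be the number of
quotients of type $(U,0)$ in a finite filtration of $M$ with pure quotients.
\end{definition}

\begin{lemma}\label{lem:mult}
The integer $\mu_U(M)$ is independent of the filtration and is additive on short
exact sequences of objects of height $\geq0$.
\end{lemma}

\begin{proof}
By Schreier's refinement theorem and Lemma \ref{lem:pure}, it suffices to check
independence when $M$ is pure, say of type $(U',c)$ with $c\geq0$. In any
filtration of $M$ with pure quotients, the first non-zero term has type
$(U',c)$. Each of the other quotients has height $\geq c+1$, so contains a pure
subobject of type $(U'',c'')$ with $c''\geq1$, and is therefore itself of this
type. This proves independence; additivity follows.
\end{proof}

Note that an integer-graded object $M$ of height $\geq0$ has height $\geq1$ if
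$\mu_U(M)=0$ for all $U$.

\subsection{Height and indecomposables}

\begin{proposition}\label{prop:height_one}
If $M$ is integer-graded of height $\geq1$, there exists $a$ such that
$\ind(M)^n=0$ whenever $2^a$ divides $n$.
\end{proposition}

\begin{proof}
By the right exactness of $\ind$, one can suppose that $M$ is pure of type
$(U,c)$, with $c\geq1$ an integer, and argue by induction on $\dim U$. By
Serre's theorem, $M$ contains some $\Sigma^c\Pt(U)[N]$, to which Corollary
\ref{cor:vanishing} applies. The quotient is treated by Lemma \ref{lem:pure} and
the inductive hypothesis.
\end{proof}

\begin{proposition}\label{prop:height_zero}
For $b\in\nat$, the object $\Delta^b\Pt(V)$ has height $\geq0$.
\end{proposition}

\begin{proof}
Let $\mathscr{T}$ be the smallest class of objects which is closed under
quotients and extensions and contains $\Sigma^c\Pt(U)[m]$, for all $U\subset V$,
all $c\geq0$ and all multiplicities $m$ on $U$. The objects of $\mathscr{T}$
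have height $\geq0$, so it suffices to show that $\Delta$ preserves
$\mathscr{T}$. By right exactness, this need only be checked on the generators.
For these it follows by induction on $\dim U$, from Proposition
\ref{prop:descent} and Lemma \ref{lem:euler}.
\end{proof}

\section{The product formula}\label{sect:product}

Throughout this section, fix $n,r,b\in\nat$ such that $2^r>n$ and $b\geq r+s$.

\subsection{The comparison morphism}

For an integer-graded object $X$, let $\Delta^b_nX$ be the direct summand of
$\Sigma^{-n/2^b}\Delta^bX$ formed by the elements of integer degree. Thus
\[
 \ind(\Delta^b_nX)^w\cong\ind(X)^{n+2^bw}\qquad(w\in\zed).
\]

\begin{nota}
Set $M:=\Delta^b_n\Pt(V)$. For $U\subset V$, let $Q_U$ be the vector space
$\ind\Pt(V/U)^n$, placed in degree zero.
\end{nota}

By Proposition \ref{prop:height_zero}, $M$ has height $\geq-n/2^b>-1$. Since it
is integer-graded, it has height $\geq0$.

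The object $\Delta^b_n\Pt(V/U)$ is zero in negative degrees, and is equal to
$Q_U$ in degree zero. Indeed, passing to $\Delta^b$ kills only decomposable
elements and kills the images of the $Sq^{2^i}$ for $i<b$; the other generators
of $\cala$ have degree greater than $n$. Hence, having chosen a complement to
each $U$, Proposition \ref{prop:generic} provides morphisms in $\cat(V)$
\[
 \pi_U:M\longrightarrow\Pt(U)\otimes Q_U .
\]
Explicitly, for $f\in\Pt(U)$ and homogeneous $g\in\Pt(V/U)$, the class of
$f\otimes g$ is sent to $\kam^b(f)\otimes[g]$ if $g$ has degree $n$, and to zero
otherwise. Write
\[
 \pi:=(\pi_U):M\longrightarrow\bigoplus_{U\subset V}\Pt(U)\otimes Q_U .
\]

\begin{proposition}\label{prop:surjective}
The morphism $\pi$ is surjective.
\end{proposition}

\begin{proof}
Let $U$ have dimension $k$ and let $g\in\Pt(V/U)^n$. Denote by $g_U$ the product
of the linear forms on $V$ which do not vanish on $U$. The restriction of
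$g_U^{2^r}$ to $U$ is $\phi:=\euler_U^{2^{r+s-k}}$, which has degree less than
$2^b$. Choose coordinates $u_1,\ldots,u_k$ on $U$, a monomial occurring in
$\phi$, and the monomial $h$ whose product with it is
$(u_1\cdots u_k)^{2^b-1}$. Then $\kam^b(\phi h)=1$.

The element $f:=g_U^{2^r}(h\otimes g)\in\Pt(V)$ has degree $n+2^bk$, so defines
an element of $M$, and $\pi_U(f)=1\otimes[g]$. If $U'$ does not contain $U$,
then $g_U\in I_{U'}$, so that $f\in I_{U'}^{2^r}\Pt(V)$. Since $2^r>n$, this
implies that $\pi_{U'}(f)=0$.

The image of $\pi$ is a $P(V)$-submodule. By descending induction on $\dim U$,
it therefore contains each summand $\Pt(U)\otimes Q_U$.
\end{proof}

\subsection{The kernel}

\begin{proposition}\label{prop:kernel}
For $U\subset V$, one has $\mu_U(M)=\dim Q_U$. Hence the kernel of $\pi$ has
height $\geq1$.
\end{proposition}

\begin{proof}
For $q$ a power of two, let $I^{[q]}$ be the ideal generated by the $q$th powers
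of the linear forms which vanish on $U$; it is stable under $\cala$. Choose a
finite filtration $(M_i)$ of $M$ with pure quotients. By the Artin--Rees lemma,
if $q$ is large then $I^{[q]}M\cap M_i\subset I_UM_i$ for all $i$. When
$M_i/M_{i-1}$ has type $(U,0)$, it is annihilated by $I_U$, so the corresponding
quotient of the induced filtration of $I^{[q]}M$ is zero. Thus
$\mu_U(I^{[q]}M)=0$ and
\[
 \mu_U(M)=\mu_U\big(M/I^{[q]}M\big).
\]

By right exactness, $M/I^{[q]}M\cong\Delta^b_n(\Pt(U)\otimes N)$, where $N$ is
the finite-dimensional quotient of $\Pt(V/U)$ by the $(2^bq)$th powers of the
variables. Proposition \ref{prop:generic} gives a surjection from this object
onto $\Pt(U)\otimes\Delta^b_nN$, with kernel annihilated by a power of
$\euler_U$. Since $\euler_U$ acts injectively on a pure object of type $(U,0)$,
the invariant $\mu_U$ vanishes on this kernel.

Filtering $\Delta^b_nN$ by degree shows that
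$\mu_U(\Pt(U)\otimes\Delta^b_nN)=\dim(\Delta^b_nN)^0$. This is $\dim Q_U$,
because $N$ agrees with $\Pt(V/U)$ in degrees at most $n$.

The value of $\mu_U$ on the target of $\pi$ is also $\dim Q_U$. By Proposition
\ref{prop:surjective} and Lemma \ref{lem:mult}, $\mu_U(\ker\pi)=0$ for all $U$,
whence the last statement.
\end{proof}

\subsection{Passage to homology}

Applying $\ind$ to $\pi$ in degree $w\in\nat$ and dualizing gives a linear map
\[
 \Psi:\bigoplus_{U\subset V}K(V/U)^n\otimes K(U)^w\longrightarrow
 K(V)^{n+2^bw},\qquad x\otimes y\longmapsto\widetilde x\cdot\theta^b(y).
\]
Here $\widetilde x\in H_*(BV)$ is the lift of $x$ given by the chosen
complement, and the product is the Pontryagin product of the divided power
algebra $H_*(BV)$.

\begin{theorem}\label{thm:psi}
The map $\Psi$ is independent of the choice of complements, is
$GL(V)$-equivariant and is injective. It is bijective whenever $w$ is divisible
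by a sufficiently large power of two, depending only on $s$, $n$ and $b$.
\end{theorem}

\begin{proof}
In terms of a basis $v_1,\ldots,v_k$ of $U$, the element $\theta^b(y)$ is a sum
of divided power monomials $v_1^{(i_1)}\cdots v_k^{(i_k)}$ with each
$i_l\equiv-1$ modulo $2^b$. Since $\binom{i_l+j}{j}$ is even for $0<j<2^b$, it
is annihilated by $H_j(BU)$ for these $j$. Two lifts of $x$ differ by an element
of degree less than $2^b$ in the ideal generated by the reduced homology of
$BU$. Hence $\Psi$ is independent of the choices, and so is equivariant.

Injectivity follows from Proposition \ref{prop:surjective}. The exact sequence
$\ind(\ker\pi)\to\ind M\to\ind(\mathrm{im}\,\pi)\to0$, together with
Propositions \ref{prop:kernel} and \ref{prop:height_one}, gives the final
statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:product}]
For $n=0$, only the summand $U=V$ is non-zero and $\Psi=\theta^b$. Since
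$\theta$ is injective, Theorem \ref{thm:psi} shows that, for any $U$, the map
$\theta:K(U)^w\to K(U)^{2w}$ is bijective when $w$ is divisible by a
sufficiently large power of two. For general $n$ and large $a$, one can thus
identify $K(U)^{2^{a-b}w}$ with $K(U)^{2^aw}$ by $\theta^b$, for every
$U\subset V$. The result is then Theorem \ref{thm:psi}.
\end{proof}

\begin{example}
For large $a$, the dimensions of $K(V_k)^{2^a}$ for $k=1,2,3$ are $1,1,3$
\cite{kameko}. Taking $s=4$ and $n=1,2,3$ in Theorem \ref{THM:product} shows
that, for large $a$, the dimensions of $\ind P_4$ in degrees $2^a-3$, $2^a-2$
and $2^a-1$ are
\[
 15\cdot3=45,\qquad 15\cdot3+35=80,\qquad 35\cdot2+15=85,
\]
in agreement with the calculations of \cite{sum_hit}.
\end{example}

\section{Growth and the transfer}\label{sect:applications}

\subsection{The growth constant}

Put $\rho(s):=\delta(s)/[s]!$ and, for $n\in\nat$, consider the series
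\[
 G_n(z):=\sum_{k\geq0}\frac{\dim K(V_k)^n}{[k]!}\,z^k .
\]
Thus $\rho(s)$ is the supremum over $n$ of the coefficient of $z^s$ in $G_n$.

\begin{lemma}\label{lem:series}
For $s,n,w\in\nat$, there exists $n'$ such that $G_{n'}\geq G_nG_w$,
coefficientwise in degrees at most $s$.
\end{lemma}

\begin{proof}
Take $n':=n+2^bw$, with $b$ as in Section \ref{sect:product}; this choice of $b$
is valid in all ranks $j\leq s$. The number of subspaces of dimension $k$ in
$V_j$ is $[j]!/([k]!\,[j-k]!)$, so the inequality expresses the injectivity of
$\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:growth}]
Theorem \ref{thm:bound}, with $m=0$ and $t=2$, gives
$\rho(s)\leq\lambda^2\,100^s$. Lemma \ref{lem:series} gives
$\rho(k+l)\geq\rho(k)\rho(l)$. By Fekete's lemma, $\rho(s)^{1/s}$ converges to
its supremum $\kappa$, and $\kappa\leq100$.

It remains to bound $\kappa$ from below. The spaces $(\ind P_1)^0$,
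$(\ind P_2)^0$, $(\ind P_3)^1$ and $(\ind P_4)^4$ have dimensions $1$, $1$, $3$
and $21$. To see the last, note that $P_4$ has dimensions $4,10,20,35$ in
degrees $1,2,3,4$ and that $Sq^1$ is exact in positive degrees. The image of
$Sq^1$ in degree four thus has dimension $20-10+4=14$ and contains the squares,
which form the image of $Sq^2$.

The duals of these spaces are $K(V_1)^1$, $K(V_2)^2$, $K(V_3)^4$ and
$K(V_4)^8$. Since $\theta$ is injective, it follows that
\[
 G_8(z)\geq f(z):=z+\frac{z^2}{3}+\frac{z^3}{7}+\frac{z^4}{15}.
\]
By Lemma \ref{lem:series}, $\rho(s)$ is at least the coefficient of $z^s$ in
$f(z)^j$, for every $j\geq1$. This coefficient is zero for $j>s$, so that,
coefficientwise,
\[
 \sum_{s\geq1}s\,\rho(s)z^s\geq\sum_{j\geq1}f(z)^j .
\]
As $f(3/4)>1$, the right hand side diverges at a positive real number less than
$3/4$. The left hand side has radius of convergence $1/\kappa$, hence
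$\kappa>4/3$.
\end{proof}

\begin{remark}
The coefficient of $z^5$ in $f(z)^4$ is $4/3$. Thus the argument also recovers
the failure of Kameko's conjecture for $s\geq5$, due to Sum \cite{sum_kameko}.
\end{remark}

\subsection{The kernel of the transfer}

Write $\mathcal{T}_s^n:=(K(V_s)^n)_{GL_s}$. The following results of Singer
\cite{singer} are used. The external product makes
$\mathcal{T}:=\bigoplus_{s,n}\mathcal{T}_s^n$ into a bigraded algebra, and the
transfer is a morphism of algebras from $\mathcal{T}$ to
$\mathrm{Ext}_\cala^{*,*}(\field,\field)$. It sends the generator of
$\mathcal{T}_1^{2^a}$ to the class $h_a$; this generator is again denoted by
$h_a$. In particular, the elements $h_a\in\mathcal{T}_1^{2^a}$ and
$h_{a-1}^2\in\mathcal{T}_2^{2^a}$ are non-zero, since their images are.

\begin{corollary}\label{cor:coinvariants}
For $s,n\in\nat$, $w\geq1$ and $a$ sufficiently large, multiplication induces an
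isomorphism
\[
 \bigoplus_{k=0}^s\mathcal{T}_{s-k}^n\otimes\mathcal{T}_k^{2^aw}
 \stackrel{\cong}{\longrightarrow}\mathcal{T}_s^{n+2^aw}.
\]
\end{corollary}

\begin{proof}
In Theorem \ref{THM:product}, the sum of the terms with $\dim U=k$ is induced
from the stabilizer of one such $U$, which acts on the corresponding term
through its quotient $GL(V/U)\times GL(U)$. Now take coinvariants.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:transfer}]
Let $\mathcal{N}\subset\mathcal{T}$ be the kernel of the transfer, which is an
ideal. For fixed $s$ and $n$, Corollary \ref{cor:coinvariants} shows that
$(x,y)\mapsto xh_a+yh_{a-1}^2$ defines injections
\[
 \mathcal{N}_{j-1}^n\oplus\mathcal{N}_{j-2}^n\hookrightarrow
 \mathcal{N}_j^{n+2^a}\qquad(j\leq s)
\]
for all sufficiently large $a$.

Choose $n$ such that $\mathcal{N}_k^n\neq0$. Applying the above $i$ times, for
$1\leq i\leq s-k$, gives infinitely many degrees $n'$ for which
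\[
 \dim\mathcal{N}_s^{n'}\geq\binom{i}{s-k-i}.
\]
Taking $i=s-k$ shows that the kernel of $\Tr_s$ is infinite-dimensional. The sum
over $i$ of these binomial coefficients is $F_{s-k+1}$, so that one of them is
at least $F_{s-k+1}/s$.

Finally, $\mathcal{N}_5^{113}\neq0$ by \cite{sum_singer,sum_application}, which
gives the last assertion.
\end{proof}

\end{document}
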